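\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\E}{\mathcal E}
\newcommand{\pow}{\mathcal P}
\newcommand{\mo}{\vartriangleleft}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{The Mitchell order on extenders\\ and supercompact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every short extender mouse, the strong extenders with a given critical point and length are wellordered by the Mitchell order. We prove in ZFC that this consequence of comparison is incompatible with supercompactness. If \(\kappa\) is \(\lambda\)-supercompact, where \(\lambda>\kappa\) is a strong limit cardinal of countable cofinality, then there are \(2^\lambda\) pairwise Mitchell incomparable \((\kappa,\lambda)\)-extenders whose ultrapowers contain \(H_\lambda\). If \(\lambda\) is also a limit of measurable cardinals, then every countable wellfounded partial order embeds into the Mitchell order on these extenders. In particular, the extender version of Goldberg's Irreducible Ultrafilter Hypothesis is refuted by a large cardinal.
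\end{abstract}

\section{Introduction}
The linearity of the Mitchell order is the simplest combinatorial trace that the comparison lemma leaves on a canonical inner model. Whether it is compatible with supercompact cardinals is therefore a standard test question for inner model theory. The subject of this paper is the version of that question for extenders, which we answer negatively.

For ultrafilters, Goldberg showed that the Ultrapower Axiom (UA) makes the Mitchell order linear on normal ultrafilters, and more generally on Dodd sound ultrafilters \cite{Linear,Book}. In \cite{RF} he used UA to factor every countably complete ultrafilter into irreducible ones. There he formulated the Irreducible Ultrafilter Hypothesis, which says that nonisomorphic uniform irreducible ultrafilters are Mitchell comparable, and he conjectured that some large cardinal refutes it. For extenders, the corresponding linearity principle is a theorem about mice. Call a short extender \emph{strong} if its length is a cardinal \(\lambda\) and its ultrapower contains \(H_\lambda\). Extending a theorem of Steel for regular \(\lambda\) (see \cite{SelfIterable}), Schlutzenberg \cite{Maximality} proved that every strong extender of a short extender mouse lies on its extender sequence. In such a mouse the strong extenders with a given critical point and length are therefore wellordered by the Mitchell order, and each is determined by its \emph{index} \((\lambda^+)^{\Ult(V,E)}\).

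Our main theorem is that this cannot remain true in the presence of a supercompact cardinal. If \(\lambda\) is a strong limit cardinal of countable cofinality and \(\kappa<\lambda\) is \(\lambda\)-supercompact, then \(2^\lambda\) strong \((\kappa,\lambda)\)-extenders share a single index, and these are pairwise Mitchell incomparable (Theorem \ref{Main}). It is enough that \(\kappa\) be \(\beth_\omega(\kappa)\)-supercompact, which under GCH means \(\kappa^{+\omega}\)-supercompact. Linearity cannot be restored by an initial segment condition or a countable iterability condition, since no \(\Sigma_1\)-definable chain has more than \(\lambda\) members (Theorem \ref{Dichotomy}). The ultrapowers themselves fail to line up: two of them have incomparable power sets of \(\lambda\) (Theorem \ref{Unaligned}). If \(\lambda\) is a limit of measurable cardinals, every countable wellfounded order occurs (Theorem \ref{Universal}). Finally, for \(\lambda=\beth_\omega(\kappa)\) all these extenders are irreducible, so Goldberg's conjecture holds for extenders (Corollary \ref{IEH}).

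Nonlinear Mitchell orders have been produced by forcing (see \cite{BenNeria} and its references), and illfounded ones occur at the level of rank-to-rank embeddings (see \cite{BNM}). Here nonlinearity is an outright consequence of a small amount of supercompactness. We know of three earlier obstructions to inner model theory that are close to ours. Woodin \cite{Woodin} showed that a hierarchy of sound amenable structures cannot reach a \(\kappa^{+\omega}\)-supercompact cardinal. That result concerns the form of the hierarchy, while ours mentions no hierarchy. Goldberg \cite{Generalizations} refuted the Extender Power Axiom, the direct extender analog of UA, from a \(\kappa\)-compact cardinal \(\kappa\); that axiom holds in the minimal model with a strong cardinal (see \cite{Kaplan}), whereas the principle we refute holds in all short extender mice. Poveda \cite{Poveda} recently used the stationary tower to show that \(V=\text{Ultimate }L\) is incompatible with a supercompact cardinal. Our argument is local and makes no use of determinacy or universally Baire sets.

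The proof derives from a supercompactness embedding an inner model that has only \(\lambda\) subsets of \(\lambda\), yet can approximate every strong extender. The tree arguments of Shoenfield and of Mansfield and Solovay (see \cite{Kanamori}) then turn one extender outside this model into \(2^\lambda\) extenders of bounded index. Perfect set theorems at singular cardinals have been obtained from \(I_0\) \cite{Cramer}, for \(\Sigma_1\) sets with small parameters at limits of measurable cardinals \cite{LM}, and by forcing \cite{DPT}. We prove the version we need from scratch, and claim novelty only for the theorems on extenders.

\section{Notation}
If \(j:V\to M\) is an elementary embedding and \(S\subseteq M\) is a nonempty set, then \(H^M(j[V]\cup S)\) is the class of all \(j(f)(s_1,\dots,s_n)\) with \(s_1,\dots,s_n\in S\). It is an elementary substructure of \(M\). Target models are always transitive.

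\begin{defn}
Suppose \(j:V\to M\) has critical point \(\mu\) and \(\mu<\lambda\leq j(\mu)\). The \emph{\((\mu,\lambda)\)-extender derived from \(j\)} is
\[E=\{(a,A): a\in[\lambda]^{<\omega},\ A\subseteq[\mu]^{|a|},\ a\in j(A)\}.\]
Its ultrapower embedding is denoted \(j_E:V\to M_E\).
\end{defn}

Thus our extenders are short and have wellfounded ultrapowers. The model \(M_E\) is the transitive collapse of \(H^M(j[V]\cup\lambda)\), and \(E\) is derived from \(j_E\). We refer to \cite[\S26]{Kanamori} for the basic theory.

\begin{defn}
Suppose \(\lambda>\mu\) is a strong limit cardinal. We write \(\E(\mu,\lambda)\) for the set of \((\mu,\lambda)\)-extenders \(E\) such that \(H_\lambda\subseteq M_E\). For \(E,F\in\E(\mu,\lambda)\), the \emph{Mitchell order} is defined by setting \(E\mo F\) if \(E\in M_F\). We put
\[Q_E=j_E(H_{\mu^+})\qquad\text{and}\qquad \iota(E)=(\lambda^+)^{M_E},\]
and call \(\iota(E)\) the \emph{index} of \(E\).
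\end{defn}

Since \(\lambda\) is a strong limit cardinal, \(|H_\lambda|=\lambda\) and every \(E\in\E(\mu,\lambda)\) is a subset of \(H_\lambda\).

\begin{defn}
A cardinal \(\mu<\lambda\) is \emph{\(\lambda^+\)-strong} if there is an elementary \(j:V\to M\) with critical point \(\mu\) such that \(j(\mu)>\lambda\) and \(H_{\lambda^+}\subseteq M\). It is \emph{\(\lambda\)-supercompact} if one can moreover take \(M\) closed under \(\lambda\)-sequences.
\end{defn}

\section{Strong extenders}
In this section \(\lambda\) is a strong limit cardinal and \(\mu<\lambda\). The facts collected here are elementary.

\begin{defn}
A \emph{\(\lambda\)-model} is a transitive model of \(\mathrm{ZFC}^-\), set or class, that has \(H_\lambda\) as an element.
\end{defn}

For example, \(M_E\) is a \(\lambda\)-model for each \(E\in\E(\mu,\lambda)\).

\begin{lma}\label{Absolute}
The relation ``\(E\in\E(\mu,\lambda)\)'' and the function \(E\mapsto Q_E\) are uniformly definable over all \(\lambda\)-models from the parameters \(\mu\) and \(H_\lambda\). If \(P\) is a \(\lambda\)-model and \(E\in\E(\mu,\lambda)\cap P\), then \(Q_E\in P\), and \(P\) contains a surjection from a subset of \(H_\lambda\) onto \(Q_E\). Moreover every subset of \(H_\lambda\) in \(M_E\) belongs to \(Q_E\).
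\begin{proof}
A set \(E\) is a \((\mu,\lambda)\)-extender if and only if it satisfies the usual completeness, coherence and normality conditions and \(\Ult(V,E)\) is wellfounded. The first three conditions are first-order over \((H_\lambda,\in,E)\). An infinite descending sequence in \(\Ult(V,E)\) is given by countably many ordinal valued functions on \([\mu]^{<\omega}\). Collapsing the union of their ranges, we may assume that they take values in \(\mu^+\). So \(\Ult(V,E)\) is wellfounded if and only if \(\Ult(H_{\mu^+},E)\) is.

The latter structure is definable over \((H_\lambda,\in,E)\). Hence a \(\lambda\)-model containing \(E\) decides correctly whether it is wellfounded, and if it is, computes its transitive collapse \(Q_E\) together with the collapsing map. Since \(\lambda\leq j_E(\mu)\), we have \((H_{\lambda^+})^{M_E}\subseteq Q_E\). Therefore \(H_\lambda\subseteq M_E\) if and only if every bounded subset of \(\lambda\) lies in \(Q_E\). In that case \(H_\lambda\) has cardinality \(\lambda\) in \(M_E\), which gives the last statement.
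\end{proof}
\end{lma}

In particular \(|Q_E|=\lambda\), so \(M_E\) contains only \(\lambda\) subsets of \(H_\lambda\). Also \(\iota(E)\leq Q_E\cap\Ord<\lambda^+\).

\begin{lma}\label{Index}
If \(E,F\in\E(\mu,\lambda)\) and \(E\mo F\), then \(Q_E\in M_F\) and \(\iota(E)<\iota(F)\). Hence \(\mo\) is a wellfounded strict partial order on \(\E(\mu,\lambda)\), and distinct extenders with the same index are incomparable.
\begin{proof}
By Lemma \ref{Absolute}, \(Q_E\) belongs to \(M_F\) and has cardinality \(\lambda\) there. So \(\iota(E)\leq Q_E\cap\Ord<\iota(F)\). For transitivity, note that \(D\mo E\) implies \(D\in Q_E\subseteq M_F\).
\end{proof}
\end{lma}

The next lemma adapts Solovay's proof that every subset of \(\pow(\kappa)\) lies in the ultrapower by some normal measure when \(\kappa\) is \(2^\kappa\)-supercompact \cite{SRK}.

\begin{lma}\label{Capture}
Suppose \(\mu\) is \(\lambda^+\)-strong. Then every subset of \(H_\lambda\) belongs to \(M_E\) for some \(E\in\E(\mu,\lambda)\). In particular \(|\E(\mu,\lambda)|>\lambda\).
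\begin{proof}
Call a strong limit cardinal \(\nu>\mu\) \emph{bad} if some subset of \(H_\nu\) lies in no \(M_E\) with \(E\in\E(\mu,\nu)\). Suppose towards a contradiction that \(\lambda\) is bad, and let \(\nu\leq\lambda\) be the least bad cardinal. Let \(j:V\to M\) witness that \(\mu\) is \(\lambda^+\)-strong. By Lemma \ref{Absolute}, \(\nu\) is also the least bad cardinal in \(M\), with the same witnesses. Fix a wellorder \(<^*\) of \(V_\mu\). Let \(z\) be the \(j(<^*)\)-least witness that \(\nu\) is bad, and let \(e\) be the \(j(<^*)\)-least bijection from \(\nu\) to \(H_\nu\).

The sets \(z\) and \(e\) are definable in \(M\) from \(\mu\) and \(j(<^*)\), so they belong to \(X=H^M(j[V]\cup\nu)\). It follows that \(H_\nu\subseteq X\), so the transitive collapse of \(X\) fixes \(H_\nu\) pointwise and fixes \(z\). This collapse is \(M_E\), where \(E\) is the \((\mu,\nu)\)-extender derived from \(j\). Thus \(E\in\E(\mu,\nu)\) and \(z\in M_E\), a contradiction.

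The last statement follows because each \(M_E\) contains only \(\lambda\) subsets of \(H_\lambda\).
\end{proof}
\end{lma}

\section{Small embeddings}
From now on \(\lambda\) is a strong limit cardinal of countable cofinality. Fix an increasing sequence \(\langle\lambda_n:n<\omega\rangle\) of uncountable regular cardinals with supremum \(\lambda\), and let \(K_n=H_{\lambda_n}\). Then \(H_\lambda=\bigcup_nK_n\) and \(\pow(K_n)\in H_\lambda\).

\begin{defn}
An elementary embedding \(i:V\to N\) is \emph{small} if the following hold:
\begin{enumerate}[(1)]
\item \(H_\lambda\) and \(\langle\lambda_n:n<\omega\rangle\) belong to \(N\).
\item If \(f\) is a function whose domain belongs to \(H_\lambda\), then \(i\circ f\in N\).
\item If \(|B|\leq\lambda\) then \(|i(B)|\leq\lambda\), and \(N\) contains only \(\lambda\) subsets of \(H_\lambda\).
\end{enumerate}
\end{defn}

By (2), \(i\res K_n\in N\) for all \(n\), and \(i[B]\in N\) whenever \(|B|<\lambda\). The following proposition is our only use of supercompactness.

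\begin{prp}\label{Small}
Suppose some \(\kappa<\lambda\) is \(\lambda\)-supercompact. Then for every \(p\in H_{\lambda^+}\) there is a small embedding \(i:V\to N\) with \(p\in N\).
\begin{proof}
Let \(j:V\to M\) witness that \(\kappa\) is \(\lambda\)-supercompact. Let \(A\) be a transitive set of cardinality \(\lambda\) having \(p\), \(\lambda\), \(H_\lambda\) and \(\langle\lambda_n:n<\omega\rangle\) as elements, and let \(e:\lambda\to A\) be a surjection. Put
\[X=H^M\bigl(j[V]\cup\lambda\cup\{e\}\cup\{j\res\lambda_n:n<\omega\}\bigr).\]
Let \(k:N\to M\) be the inverse of the transitive collapse of \(X\), and let \(i=k^{-1}\circ j\). Since \(A\subseteq X\) is transitive, \(A\subseteq N\) and \(k\res A\) is the identity. This gives (1) and \(p\in N\).

For (2), note that \(k^{-1}(j\res\lambda_n)\) is a function on \(\lambda_n\) whose value at \(\xi\) is \(k^{-1}(j(\xi))=i(\xi)\). So \(i\res\lambda_n\in N\). Given \(f\) with domain \(D\in H_\lambda\), choose \(\nu<\lambda\) and a bijection \(g:\nu\to D\). Then \(g\in N\) and
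\[i\circ f=i(f\circ g)\circ(i\res\nu)\circ g^{-1}\in N.\]

For (3), first suppose \(0<|B|<\lambda\). Every element of \(X\) has the form \(j(f)(a,e,j\res\lambda_n)\) for some \(a\in[\lambda]^{<\omega}\) and \(n<\omega\). Since \(\lambda<j(\kappa)\), we have \(a,e\in j(V_\kappa)\) and \(j\res\lambda_n\in j({}^{<\kappa}\lambda_n)\). So for an element of \(X\cap j(B)\) we may take
\[f:V_\kappa\times V_\kappa\times{}^{<\kappa}\lambda_n\to B.\]
For each \(n\) there are fewer than \(\lambda\) such functions, because \(\lambda\) is a strong limit cardinal. Hence \(|i(B)|=|X\cap j(B)|\leq\lambda\). A set of cardinality \(\lambda\) is a countable union of smaller sets, and \(i\) preserves countable unions, so the same bound holds when \(|B|=\lambda\). Finally, \(k(\lambda)=\lambda<j(\kappa)\) implies \(\lambda<i(\kappa)\). Thus every subset of \(H_\lambda\) in \(N\) belongs to \(i(V_\kappa)\), which has cardinality at most \(\lambda\).
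\end{proof}
\end{prp}

\section{Trees}
We now show that the target of a small embedding contains a tree of approximations to any subset of \(H_\lambda\).

\begin{defn}
A \emph{labeled tree} is a tree \(T\) of height at most \(\omega\), possibly with many minimal nodes, together with an assignment of a set \(x_t\subseteq K_n\) to each node \(t\) of level \(n\), such that \(x_s=x_t\cap K_m\) whenever \(s\) is the predecessor of \(t\) on level \(m\). For an infinite branch \(b\), let \(x_b=\bigcup_{t\in b}x_t\). The \emph{projection} of \(T\) is the set \(\proj(T)\) of all such \(x_b\).
\end{defn}

Branches and projections are always computed in \(V\).

\begin{prp}\label{Shoenfield}
Suppose \(i:V\to N\) is small and \(P\) is a \(\lambda\)-model of cardinality \(\lambda\). Suppose \(p,x\in P\) are subsets of \(H_\lambda\) and \(p\in N\). Then there are a labeled tree \(T\in N\) and an ordinal \(\alpha<\lambda^+\) with the following properties:
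\begin{enumerate}[(1)]
\item \(x\in\proj(T)\).
\item For each \(y\in\proj(T)\) there is a \(\lambda\)-model \(P'\) of cardinality \(\lambda\) and height at most \(\alpha\) such that \(p,y\in P'\) and \((P',\in,H_\lambda,p,y)\) is elementarily equivalent to \((P,\in,H_\lambda,p,x)\).
\end{enumerate}
\begin{proof}
Let \(\alpha=i(P)\cap\Ord\). Since \(|i(P)|\leq\lambda\), we have \(\alpha<\lambda^+\). A node of \(T\) on level \(n\) is a tuple \((Y_0,\dots,Y_n,\pi)\in N\) such that:
\begin{enumerate}[(a)]
\item \(Y_0\subseteq\dots\subseteq Y_n\) are elementary substructures of \(i(P)\), and \(i(H_\lambda),i(p),i(x)\in Y_0\).
\item \(\pi\) is an embedding of the structure \((K_n,\in)\) into \((i(K_n),\in)\), and \(\pi^{-1}[i(p)]=p\cap K_n\).
\item \(\pi[K_m]=Y_l\cap i(K_m)\) whenever \(m\leq l\leq n\).
\end{enumerate}
The predecessor of this node on level \(m\) is \((Y_0,\dots,Y_m,\pi\res K_m)\), and its label is \(\pi^{-1}[i(x)]\). The definition refers only to \(p\), to \(\langle K_n:n<\omega\rangle\), and to sets in the range of \(i\). Therefore \(T\in N\), although \(x\) need not belong to \(N\).

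To prove (1), choose elementary substructures \(P_0\subseteq P_1\subseteq\cdots\) of \(P\) such that \(|P_n|<\lambda\) and \(K_n\cup\{H_\lambda,p,x\}\subseteq P_n\). Because \(i\) is small, the tuple
\[(i[P_0],\dots,i[P_n],i\res K_n)\]
belongs to \(N\). It satisfies (a) and (b) by the elementarity of \(i\). It satisfies (c) since \(i[P_l]\cap i(K_m)=i[P_l\cap K_m]=i[K_m]\). Its label is \(x\cap K_n\). These nodes form a branch \(b\) with \(x_b=x\).

To prove (2), let \(b\) be any infinite branch. Taking unions along \(b\), we obtain \(Y\prec i(P)\) and an embedding \(\pi:H_\lambda\to i(H_\lambda)\) with \(\pi^{-1}[i(p)]=p\) and \(\pi^{-1}[i(x)]=x_b\). Since \(i(H_\lambda)=\bigcup_m i(K_m)\), condition (c) shows that the range of \(\pi\) is exactly \(Y\cap i(H_\lambda)\). Let \(c:Y\to P'\) be the transitive collapse. As \(i(H_\lambda)\) is transitive, \(c\) restricts to the transitive collapse of \(Y\cap i(H_\lambda)\), which is \(\pi^{-1}\). Consequently
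\[c(i(H_\lambda))=H_\lambda,\qquad c(i(p))=p,\qquad c(i(x))=x_b.\]
So \((P',\in,H_\lambda,p,x_b)\) embeds elementarily into \((i(P),\in,i(H_\lambda),i(p),i(x))\), as does \((P,\in,H_\lambda,p,x)\). This proves (2).
\end{proof}
\end{prp}

If \(T\) is a labeled tree and \(t\in T\), let \(L_n(T,t)\) be the set of labels of the nodes of \(T\) on level \(n\) that extend \(t\). It is a subset of \(\pow(K_n)\), so it has cardinality less than \(\lambda\).

\begin{defn}
A labeled tree \(S\) is \emph{splitting} if it is nonempty and \(\sup_n|L_n(S,t)|=\lambda\) for every \(t\in S\).
\end{defn}

In a splitting tree each node has extensions on all higher levels. In particular each node lies on an infinite branch, and \(|L_n(S,t)|\) is nondecreasing in \(n\).

\begin{prp}\label{Mansfield}
Suppose \(i:V\to N\) is small, \(T\in N\) is a labeled tree, and \(\proj(T)\not\subseteq N\). Then \(T\) has a splitting subtree, and \(|\proj(T)|=2^\lambda\).
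\begin{proof}
Let \(T^0=T\), let
\[T^{\beta+1}=\{t\in T^\beta:\sup\nolimits_n|L_n(T^\beta,t)|=\lambda\},\]
and take intersections at limit stages. Each \(T^\beta\) is closed under predecessors. Since \(H_\lambda\subseteq N\), the cardinalities involved are computed correctly in \(N\), so \(T^\beta\in N\). The sequence stabilizes at a tree \(S\) which is either empty or splitting.

Suppose towards a contradiction that \(S\) is empty, and let \(b\) be an infinite branch of \(T\). There are \(\beta\) and \(t\in b\) such that \(b\subseteq T^\beta\) and \(t\notin T^{\beta+1}\). Let \(m\) be the level of \(t\), and let \(\nu=\sup_n|L_n(T^\beta,t)|<\lambda\). In \(N\), choose surjections \(e_n:\nu\to L_n(T^\beta,t)\) for \(n\geq m\). There are \(\xi_n<\nu\) with \(x_b\cap K_n=e_n(\xi_n)\). The sequence \(\langle\xi_n:n\geq m\rangle\) belongs to \(H_\lambda\) and hence to \(N\). So \(x_b\in N\). As \(b\) was arbitrary, \(\proj(T)\subseteq N\), a contradiction.

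Thus \(S\) is splitting. Recursively choose nodes \(t_u\in S\) for \(u\in\bigcup_k\prod_{n<k}\lambda_n\) so that for each \(u\) of length \(k\), the nodes \(t_{u^\frown\xi}\) with \(\xi<\lambda_k\) extend \(t_u\), lie on a common level, and have distinct labels. Distinct elements of \(\prod_n\lambda_n\) then give branches with distinct projections. Finally \(|\prod_n\lambda_n|=\lambda^\omega=2^\lambda\).
\end{proof}
\end{prp}

\section{Antichains in the Mitchell order}
We can now prove the main theorem. Recall that \(\lambda\) is a strong limit cardinal of countable cofinality.

\begin{thm}\label{Main}
Suppose \(\kappa<\lambda\) is \(\lambda\)-supercompact and \(\mu<\lambda\) is \(\lambda^+\)-strong, for example \(\mu=\kappa\). Then \(\E(\mu,\lambda)\) contains \(2^\lambda\) extenders with the same index. These are pairwise incomparable in the Mitchell order.
\end{thm}

It is a special case of the following dichotomy.

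\begin{thm}\label{Dichotomy}
Suppose some \(\kappa<\lambda\) is \(\lambda\)-supercompact. Let \(\mu<\lambda\), and suppose \(\mathcal C\subseteq\E(\mu,\lambda)\) is \(\Sigma_1\)-definable over \(H_{\lambda^+}\) from parameters. Then either \(|\mathcal C|\leq\lambda\) or \(\mathcal C\) contains \(2^\lambda\) extenders with the same index.
\begin{proof}
Each element of \(H_{\lambda^+}\) is \(\Sigma_1\)-definable from a subset of \(\lambda\) that codes its transitive closure. So we may fix \(p\subseteq\lambda\) and a \(\Sigma_1\) formula \(\varphi\) such that \(\mathcal C=\{E:H_{\lambda^+}\models\varphi(E,p)\}\). By Proposition \ref{Small}, there is a small embedding \(i:V\to N\) with \(p\in N\).

Assume \(|\mathcal C|>\lambda\). Since \(N\) contains only \(\lambda\) subsets of \(H_\lambda\), there is some \(E\in\mathcal C\setminus N\). Let \(P\prec H_{\lambda^+}\) be transitive and of cardinality \(\lambda\), with \(H_\lambda,p,E\in P\). Apply Proposition \ref{Shoenfield} with \(x=E\) to obtain \(T\in N\) and \(\alpha<\lambda^+\).

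Suppose \(F\in\proj(T)\). Then \(F\) belongs to a \(\lambda\)-model \(P'\subseteq H_{\lambda^+}\) of height at most \(\alpha\) that satisfies \(\varphi(F,p)\). By upward absoluteness, \(F\in\mathcal C\). By Lemma \ref{Absolute}, \(Q_F\in P'\), and so \(\iota(F)<\alpha\).

Since \(E\in\proj(T)\setminus N\), Proposition \ref{Mansfield} gives \(|\proj(T)|=2^\lambda\). Since \(|\alpha|\leq\lambda<\mathrm{cf}(2^\lambda)\), the index is constant on a subset of \(\proj(T)\) of cardinality \(2^\lambda\).
\end{proof}
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Absolute}, a set \(E\in H_{\lambda^+}\) belongs to \(\E(\mu,\lambda)\) if and only if some \(\lambda\)-model in \(H_{\lambda^+}\) contains \(E\) and satisfies that it does. So \(\E(\mu,\lambda)\) is \(\Sigma_1\)-definable over \(H_{\lambda^+}\) from \(\mu\) and \(H_\lambda\). It has more than \(\lambda\) elements by Lemma \ref{Capture}. Now apply Theorem \ref{Dichotomy} and Lemma \ref{Index}.
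\end{proof}

\begin{cor}
If there is a supercompact cardinal, then for every strong cardinal \(\mu\) there are arbitrarily large cardinals \(\theta\) such that the Mitchell order on \(\E(\mu,\theta)\) is not linear.\qed
\end{cor}

One might hope to recover linearity by admitting only extenders with some further fine structural property. Theorem \ref{Dichotomy} applies to every property that is absolute to the \(\lambda\)-models containing a fixed parameter from \(H_{\lambda^+}\). This includes any requirement on the initial segments of \(E\) and any first-order property of \((Q_E,\in,E)\). It also includes the requirement that every countable transitive structure elementarily embeddable in \((Q_E,\in,E)\) belong to a prescribed set, such as a set of iterable structures. (The existence of an embedding of a countable structure amounts to the illfoundedness of a tree, so it is absolute.) If the extenders with such a property are linearly ordered by \(\mo\), then there are at most \(\lambda\) of them, and together their ultrapowers contain only \(\lambda\) subsets of \(\lambda\).

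\section{Ultrapowers that do not line up}
If \(E\mo F\), then \(\pow(\lambda)\cap M_E\subseteq M_F\). In this section we show that even this weaker relation is not linear.

\begin{thm}\label{Unaligned}
Suppose \(\kappa<\lambda\) is \(\lambda\)-supercompact and \(\mu<\lambda\) is \(\lambda^+\)-strong. Then there are \(E,F\in\E(\mu,\lambda)\) such that \(\pow(\lambda)\cap M_E\not\subseteq M_F\) and \(\pow(\lambda)\cap M_F\not\subseteq M_E\).
\end{thm}

For \(w,F\subseteq H_\lambda\), let \(w\oplus F=(\{0\}\times w)\cup(\{1\}\times F)\). If \(t\) is a node of a labeled tree, let \(w_t=\{u:(0,u)\in x_t\}\) and \(F_t=\{u:(1,u)\in x_t\}\). Define \(w_b\) and \(F_b\) in the same way for a branch \(b\). Since \((0,u)\in K_n\) if and only if \(u\in K_n\), the assignment \(t\mapsto w_t\) is itself a labeling of the tree, and so is \(t\mapsto F_t\).

\begin{lma}\label{Pairs}
Suppose \(\mu\) is \(\lambda^+\)-strong, \(i:V\to N\) is small, and \(z\subseteq H_\lambda\). Then there is a labeled tree \(T\in N\) such that \(F_b\in\E(\mu,\lambda)\) and \(w_b\in M_{F_b}\) for every infinite branch \(b\), and \(w_b=z\) for some \(b\). If \(z\subseteq\lambda\), one can also arrange that \(w_b\subseteq\lambda\) for every \(b\).
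\begin{proof}
By Lemma \ref{Capture}, fix \(E\in\E(\mu,\lambda)\) with \(z\in M_E\). Let \(P\prec H_{\lambda^+}\) be transitive and of cardinality \(\lambda\), with \(H_\lambda,z,E\in P\). Apply Proposition \ref{Shoenfield} with \(p=\mu\) and \(x=z\oplus E\). By Lemma \ref{Absolute}, the statement that \(x\) has the form \(w\oplus F\) with \(F\in\E(\mu,\lambda)\) and \(w\in Q_F\) is expressed over all \(\lambda\)-models by one formula with parameters \(\mu\) and \(H_\lambda\). It therefore passes to every element of \(\proj(T)\). The same holds for the statement that \(w\subseteq\lambda\).
\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem \ref{Unaligned}]
Fix a small embedding \(i:V\to N\) and a set \(z\subseteq\lambda\) outside \(N\). Let \(T\) be given by Lemma \ref{Pairs}. Applying Proposition \ref{Mansfield} to the labeling \(t\mapsto w_t\), we obtain a subtree \(S\) that is splitting for this labeling.

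Suppose \(\lambda_m>2^\mu\). An \emph{\(m\)-term} is a pair \((a,f)\) with \(a\in[\lambda_m]^{<\omega}\) and \(f:[\mu]^{|a|}\to\pow(\mu)\). Its \emph{value} at \(F\in\E(\mu,\lambda)\) is \(j_F(f)(a)\cap\lambda\). There are \(\lambda_m\) many \(m\)-terms. Every subset of \(\lambda\) in \(M_F\) is the value at \(F\) of an \(m\)-term for all sufficiently large \(m\). Whether an ordinal \(\xi\) belongs to the value of \((a,f)\) is decided by the ultrafilter of \(F\) indexed by \(a\cup\{\xi\}\). So for \(n\geq m\), the intersection of this value with \(\lambda_n\) depends only on \(F\cap K_n\).

\begin{clm}
Given \(s,t\in S\) and \(m\) with \(\lambda_m>2^\mu\), there are proper extensions \(s'\) of \(s\) and \(t'\) of \(t\) in \(S\) with the following property. If \(b\) is a branch through \(s'\) and \(c\) is a branch through \(t'\), then \(w_b\) is not the value of any \(m\)-term at \(F_c\).
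\end{clm}

To see this, choose \(n\geq m\) above the levels of \(s\) and \(t\) such that the extensions of \(s\) on level \(n\) of \(S\) carry more than \(\lambda_m\) distinct labels. Let \(t'\) be any extension of \(t\) on level \(n\) of \(S\). All branches \(c\) through \(t'\) have the same \(F_c\cap K_n\). So the values of the \(m\)-terms at \(F_c\), intersected with \(\lambda_n\), form a family of at most \(\lambda_m\) sets that does not depend on \(c\). Choose \(s'\) on level \(n\) with \(w_{s'}\) outside this family. This proves the claim.

Start with any two nodes of \(S\). For each \(m\) with \(\lambda_m>2^\mu\) in turn, apply the claim twice, exchanging the roles of the two nodes. This produces branches \(b\) and \(c\) with \(w_b\notin M_{F_c}\) and \(w_c\notin M_{F_b}\). Since \(w_b\in M_{F_b}\) and \(w_c\in M_{F_c}\), the extenders \(F_b\) and \(F_c\) are as required.
\end{proof}

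The ultrapowers in Theorem \ref{Unaligned} agree below \(\lambda\). Nevertheless, any comparison of them has to disturb their common part on both sides.

\begin{cor}
Let \(E\) and \(F\) be as in Theorem \ref{Unaligned}. Suppose \(i_0:M_E\to R\) and \(i_1:M_F\to R\) are elementary embeddings definable over \(M_E\) and \(M_F\) respectively. Then both have critical point below \(\lambda\).
\begin{proof}
We have \(R\subseteq M_E\cap M_F\). If \(i_0\res\lambda\) is the identity, then every \(z\subseteq\lambda\) in \(M_E\) equals \(i_0(z)\cap\lambda\) and so belongs to \(M_F\), a contradiction. The argument for \(i_1\) is symmetric.
\end{proof}
\end{cor}

\section{Embedding partial orders}
By Lemma \ref{Index}, only wellfounded orders embed into \((\E(\mu,\lambda),\mo)\). The main theorem of this section says that for countable orders there is no other restriction.

\begin{thm}\label{Universal}
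Suppose \(\kappa<\lambda\) is \(\lambda\)-supercompact, \(\mu<\lambda\) is \(\lambda^+\)-strong, and \(\lambda\) is a limit of measurable cardinals. Then for every countable wellfounded strict partial order \((I,\prec)\) there are distinct extenders \(E_r\in\E(\mu,\lambda)\), for \(r\in I\), such that \(E_q\mo E_r\) if and only if \(q\prec r\).
\end{thm}

We first show that the extenders of Lemma \ref{Capture} can be found very close to the sets they capture.

\begin{lma}\label{Basis}
Suppose \(\mu\) is \(\lambda^+\)-strong and \(i:V\to N\) is small. Let \(N'\supseteq N\) be an inner model of ZFC, and let \(z\in N'\) be a subset of \(H_\lambda\). Then there is some \(E\in\E(\mu,\lambda)\cap N'\) with \(z\in M_E\).
\begin{proof}
Let \(T\in N\) be given by Lemma \ref{Pairs}. The nodes \(t\) with \(w_t=z\cap K_n\), where \(n\) is the level of \(t\), form a subtree that belongs to \(N'\). This subtree has an infinite branch in \(V\), so by the absoluteness of wellfoundedness it has an infinite branch \(b\in N'\). Then \(w_b=z\), and \(E=F_b\) is as required.
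\end{proof}
\end{lma}

We also use diagonal Prikry forcing. Let \(\langle\kappa_n:n<\omega\rangle\) be an increasing sequence of measurable cardinals with normal measures \(U_n\), and let \(B\subseteq\omega\) be infinite. A condition in \(\mathbb P_B\) is a sequence \(\langle\sigma_n:n\in B\rangle\) such that \(\sigma_n\) is an ordinal below \(\kappa_n\) for \(n\) in a finite initial segment of \(B\), and \(\sigma_n\in U_n\) for the remaining \(n\). One extends a condition by shrinking its measure one sets or replacing them with their elements. The forcing is atomless, and a generic filter is interdefinable with a sequence in \(\prod_{n\in B}\kappa_n\). The following analog of the Mathias criterion is a case of the main theorem of Fuchs \cite{Fuchs}.

\begin{thm}[Fuchs]\label{Mathias}
Suppose \(\mathbb P_B\) is defined as above in an inner model \(N\) of ZFC. A sequence \(g\in\prod_{n\in B}\kappa_n\) is \(\mathbb P_B\)-generic over \(N\) if and only if for every \(\langle A_n:n\in B\rangle\in N\cap\prod_{n\in B}U_n\), we have \(g(n)\in A_n\) for all but finitely many \(n\in B\).\qed
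\end{thm}

\begin{proof}[Proof of Theorem \ref{Universal}]
We may assume \(\emptyset\neq I\subseteq\omega\). Fix measurable cardinals \(\kappa_n\) increasing to \(\lambda\) and normal measures \(U_n\) on them. Let \(i:V\to N\) be small with \(\langle(\kappa_n,U_n):n<\omega\rangle\in N\). Note that \(N\) contains all reals.

Each element of \(\prod_nU_n\) is a subset of \(H_\lambda\). So we can enumerate \(N\cap\prod_nU_n\) as \(\langle A^\xi_n:n<\omega\rangle\) for \(\xi<\lambda\). Choose \(g\in\prod_n\kappa_n\) with
\[g(n)\in\bigcap_{\xi<\kappa_{n-1}}A^\xi_n\qquad\text{for all }n\geq1.\]
By Theorem \ref{Mathias}, \(g\res B\) is \(\mathbb P_B\)-generic over \(N\) for every infinite \(B\subseteq\omega\). If \(B\) and \(C\) are infinite and disjoint, then \(\mathbb P_{B\cup C}\) is isomorphic to a dense subset of \(\mathbb P_B\times\mathbb P_C\). By the product lemma,
\begin{equation}\label{Independent}
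g\res B\notin N[g\res C].
\end{equation}

Partition \(\omega\) into infinite sets \(B_r\) for \(r\in I\). Let \(C_r=\bigcup_{q\preceq r}B_q\) and \(N_r=N[g\res C_r]\). In \(N\), fix a sequence \(\langle\Gamma_r:r\in I\rangle\) such that \(\Gamma_r\) is a wellordered set of \(\mathbb P_{C_r}\)-names containing all nice names for subsets of \(H_\lambda\).

We define \(E_r\) by recursion on \(\prec\). Given \(E_q\) for all \(q\prec r\), let
\[z_r=(g\res B_r)\oplus\{(q,u):q\prec r\text{ and }u\in E_q\}.\]
Let \(E_r\) be the value under \(g\res C_r\) of the first name in \(\Gamma_r\) whose value is an extender \(E\in\E(\mu,\lambda)\) with \(z_r\in M_E\). We must check that there is such a name. The part of the recursion below \(r\) uses only \(g\res C_r\), objects in \(N\), and notions that are absolute by Lemma \ref{Absolute}. It can therefore be carried out in \(N_r\), with the same result. So \(z_r\in N_r\), and Lemma \ref{Basis} provides a suitable extender in \(N_r\).

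If \(q\prec r\), then \(E_q\) is computable from \(z_r\), so \(E_q\mo E_r\). Now suppose \(q\not\preceq r\). Then \(B_q\) is disjoint from \(C_r\), so \(g\res B_q\notin N_r\) by \eqref{Independent}. Since \(E_r\in N_r\), we have \(Q_{E_r}\in N_r\), and hence \(g\res B_q\notin M_{E_r}\) by Lemma \ref{Absolute}. On the other hand \(g\res B_q\in Q_{E_q}\). It follows that \(E_q\neq E_r\), and by Lemma \ref{Index} that \(E_q\mo E_r\) fails. Since \(\mo\) is irreflexive, this completes the proof.
\end{proof}

\section{Irreducible extenders}
We finally relate these results to the Irreducible Ultrafilter Hypothesis and list some open problems. The following definition carries irreducibility in the Rudin-Frol\'ik order \cite{RF} over to extenders.

\begin{defn}
An extender \(E\) is \emph{irreducible} if whenever \(j_0:V\to M_0\) and \(k:M_0\to M_E\) are elementary, \(k\) is definable over \(M_0\), and \(j_E=k\circ j_0\), either \(j_0\) or \(k\) is the identity.
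\end{defn}

\begin{prp}\label{Irreducible}
If \(\lambda\) is not a limit of inaccessible cardinals, then every \(E\in\E(\mu,\lambda)\) is irreducible.
\begin{proof}
Let \(j_0\) and \(k\) be as in the definition. Then \(H_\lambda\subseteq M_E\subseteq M_0\), and \(j_0\res\mu\) is the identity. Let \(\xi\leq\lambda\) be least such that \(k(\xi)\geq\lambda\). Since \(j_E(\mu)\geq\lambda\), we have \(\xi\leq j_0(\mu)\). For each \(x\in M_0\) there are \(a\in[\lambda]^{<\omega}\) and a function \(f\) on \([\mu]^{|a|}\) with \(k(x)=k(j_0(f))(a)\). By the elementarity of \(k\), we have \(x=j_0(f)(b)\) for some \(b\in[\xi]^{|a|}\). Thus \(M_0=H^{M_0}(j_0[V]\cup\xi)\).

If \(\xi\leq\mu\), it follows that \(j_0\) is surjective, so \(j_0\) is the identity. If \(\mu<\xi<\lambda\), then \(M_0=M_D\) where \(D\) is the \((\mu,\xi)\)-extender derived from \(j_0\). But then \(D\in H_\lambda\subseteq M_D\), which is impossible for a short extender.

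So assume \(\xi=\lambda\), that is, \(k[\lambda]\subseteq\lambda\). If \(k\res\lambda\) is the identity, then the range of \(k\) includes \(j_E[V]\cup\lambda\), so \(k\) is surjective and hence is the identity. Otherwise let \(\nu_0<\lambda\) be the critical point of \(k\), and let \(\nu_{n+1}=k(\nu_n)\). Both models contain \(H_\lambda\), so each \(\nu_n\) is inaccessible. By hypothesis \(\nu=\sup_n\nu_n\) is less than \(\lambda\). Then \(\langle\nu_n:n<\omega\rangle\) and \(V_{\nu+2}\) belong to \(H_\lambda\), and \(k(\nu)=\nu\). So \(k\) restricts to a nontrivial elementary embedding of \(V_{\nu+2}\) into itself, contradicting Kunen's theorem \cite[\S23]{Kanamori}.
\end{proof}
\end{prp}

\begin{cor}\label{IEH}
Suppose \(\kappa\) is \(\lambda\)-supercompact where \(\lambda=\beth_\omega(\kappa)\). Then there are \(2^\lambda\) irreducible strong \((\kappa,\lambda)\)-extenders with distinct ultrapower embeddings, none of which belongs to the ultrapower by another.
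\begin{proof}
Combine Theorem \ref{Main} and Proposition \ref{Irreducible}. The embeddings are distinct because \(E\) is derived from \(j_E\).
\end{proof}
\end{cor}

The extenders in Corollary \ref{IEH} are Dodd sound, since their proper initial segments belong to \(H_\lambda\). So Goldberg's theorem on Dodd sound ultrafilters has no analog for extenders, under UA or under any other axiom compatible with a supercompact cardinal.

Our arguments use in an essential way that the length of the extender has countable cofinality. They do not refute UA, and they do not settle the conjecture of \cite{RF} for ultrafilters. Nor do they exclude every fine structural model with a supercompact cardinal. They show that any such model must have strong extenders that are missing from its extender sequence, provided that the extenders on the sequence are Mitchell comparable.

\begin{qst}
Is a supercompact cardinal consistent with the linearity of the Mitchell order on \(\E(\mu,\theta)\) for all \(\mu\) and all strong limit cardinals \(\theta\) of uncountable cofinality?
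\end{qst}

Theorem \ref{Main} gives distinct extenders whose ultrapowers agree on the value of \(\lambda^+\). A positive answer to our last question would also rule out the usual form of the uniqueness of the next extender.

\begin{qst}
Under the hypotheses of Theorem \ref{Main}, must there be distinct \(E,F\in\E(\mu,\lambda)\) with \(\pow(\lambda)\cap M_E=\pow(\lambda)\cap M_F\)?
\end{qst}

\end{document}
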